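\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[toc,page]{appendix}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Lb}{\underline{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Existence of states on semi-globally hyperbolic space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We study the existence of states for linear scalar quantum fields on semi-globally hyperbolic space-times, a problem left open when Janssen introduced this class. We show that states exist for every finite time-ordered cover, in particular on Janssen's black hole evaporation algebra, and that they can fail to exist for an infinite cover. For two patches that agree near spatial infinity we give a classical criterion, both necessary and sufficient, for the existence of states with distributional $n$-point functions. Our main result concerns black holes whose evaporation ends as in a smooth Vaidya space-time, with an arbitrary decreasing mass function. On these, every Hadamard state before the evaporation extends to a state on the entire space-time. The extension has distributional $n$-point functions and is Hadamard away from the light rays that issue from the endpoint.

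\section{Introduction}
A black hole that evaporates completely, as pictured by Hawking \cite{hawking}, leaves behind a space-time that is not globally hyperbolic. Its endpoint is a naked singularity, and the region after the evaporation lies beyond a Cauchy horizon. Much of the discussion of information loss (see \cite{unruhwald}) presupposes that a quantum field can nevertheless be defined on all of this space-time. The standard constructions of algebras and states do not tell us whether this is so.

A general requirement for quantum fields without global hyperbolicity is Kay's F-locality \cite{kay}, which asks that the theory look like the usual one on small regions. Janssen \cite{janssen} implemented a strong form of it on semi-globally hyperbolic space-times, which are covered by a time-ordered chain of globally hyperbolic patches. His main theorem reduces the construction of a one-particle structure on such a space-time to that of a chain of one-particle structures on the patches that agree on the overlaps. It does not say when such a chain exists. He also constructed an algebra on black hole evaporation space-times, and asked whether it has any states at all, and whether it has physically reasonable ones.\\

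\noindent Other work on quantum fields at Cauchy horizons has mostly been concerned with obstructions. The Hadamard condition fails at compactly generated Cauchy horizons \cite{krw}, and the stress-energy tensor generically diverges at the inner horizon of a Reissner--Nordstr\"om--de Sitter black hole \cite{hwz}. Hiscock \cite{hiscock} modeled evaporation by Vaidya metrics and found divergent fluxes along the Cauchy horizon in two-dimensional versions of such models. Ju\'arez-Aubry \cite{juarez} conjectures that the Hadamard property is generically lost there. On the classical side, the geometry of Vaidya space-times is studied in \cite{coudraynicolas}, and Coudray \cite{coudray} proves energy estimates on Vaidya space-times that are Schwarzschild at early and late times. None of these works decides whether a state can be continued, even as a distribution, past the endpoint of a four-dimensional evaporation.\\

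\noindent We answer the existence question at three levels of regularity. If no continuity is asked of the state, the hypothesis of Janssen's theorem can be dropped for all finite covers, but not for all infinite ones (theorems \ref{thm:finite} and \ref{thm:infinite}). If we ask for distributions, then for two patches that agree near infinity the only obstruction is classical: smooth solutions on either patch must continue as distributions to the whole space-time (theorem \ref{thm:distr}). Finally, if the black hole is of Vaidya form near its endpoint, we can prescribe any Hadamard state before the evaporation and continue it (theorem \ref{thm:main}). The last result rests on an energy estimate that stays uniform as the mass of the black hole goes to zero.

We fix the setting in section \ref{sec:sgh} and prove the general results in section \ref{sec:states}. Section \ref{sec:bhe} treats black hole evaporation. The facts about globally hyperbolic space-times that we use are collected in appendix \ref{sec:app}.

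\section{Semi-globally hyperbolic space-times}
\label{sec:sgh}
Our space-times are smooth, time-oriented and four-dimensional, with signature $(-+++)$. The field equation is $P\phi=0$, where $P=\Box-V$ and $V$ is a smooth real potential. Test functions are real. The following notions are those of \cite{janssen}.\footnote{Numbered references to \cite{janssen} follow the arXiv version.}
\begin{definition}
A \textup{time-ordered cover} of $M$ is a cover by open, causally convex, globally hyperbolic sets $M_j$, indexed by an interval of integers, such that $M_j$ meets $M_k$ exactly when $|j-k|\leq1$, and such that $U_j=M_j\cap M_{j+1}$ satisfies
$$I^+(U_j)\cap M_j\subset M_{j+1},\qquad I^-(U_j)\cap M_{j+1}\subset M_j.$$
\end{definition}
\noindent A connected space-time is semi-globally hyperbolic precisely when it has such a cover \cite[prop. 2.5]{janssen}. We write $(X_j,\sigma_j)$ for the symplectic space $S(M_j)$ of appendix \ref{sec:app}, and we view $Y_j=S(U_j)$ as a subspace of both $X_j$ and $X_{j+1}$. For two patches we use the notation $M_\pm$, $X_\pm$, $U$ and $Y$.
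\begin{definition}
A \textup{scalar field algebra} $\A(M)$ is a unital *-algebra generated by hermitian elements $\hat\phi(f)$, linear in $f\in\D(M)$, whose commutators are central, and such that for each $j$ the fields with $f\in\D(M_j)$ generate, in the natural way, a copy $\A(M;M_j)$ of the usual algebra $\A(M_j)$. A state is \textup{distributional} if all its $n$-point functions are distributions.

An \textup{extended one-particle structure} is a real linear map $K$ from $\D(M)$ to a complex Hilbert space $H$, whose range has dense complex span, and which restricts to a one-particle structure on each $\D(M_j)$.
\end{definition}
\noindent A partition of unity shows that $\hat\phi(Pf)=0$ for all $f\in\D(M)$. An extended one-particle structure defines a quasi-free state with two-point function $\langle Kf,Kg\rangle$ on a scalar field algebra \cite[def. 3.10]{janssen}. This state is distributional if $K$ is continuous.

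We call a family of symmetric bilinear forms $\mu_j$ on $X_j$ a \textit{compatible chain} if each $\mu_j$ dominates $\sigma_j$ in the sense of \eqref{eq:dom}, and $\mu_j=\mu_{j+1}$ on $Y_j$. In these terms Janssen's theorem reads as follows.
\begin{theorem}[{\cite[thm. 3.4]{janssen}}]
\label{thm:glue}
An extended one-particle structure exists if and only if a compatible chain exists. Given the chain, $K$ can be chosen with $\|Kf\|^2=\mu_j(f,f)$ for $f\in\D(M_j)$.
\end{theorem}

\section{States on semi-globally hyperbolic space-times}
\label{sec:states}
\subsection{Finite covers}
A state on one patch need not extend to the next. The way around this is to give up any prescribed state, and to let every patch contribute to the fluctuations on all the others.
\begin{theorem}
\label{thm:finite}
Every finite time-ordered cover admits an extended one-particle structure.
\end{theorem}
\begin{proof}
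Choose a form $\mu_k^0$ dominating $\sigma_k$ on each $X_k$. Choose algebraic complements of $Y_j$ in $X_j$ and in $X_{j+1}$, and let
$$\Pi_j^+:X_j\to Y_j\subset X_{j+1},\qquad \Pi_j^-:X_{j+1}\to Y_j\subset X_j$$
be the associated projections. Define $\Pi_{kj}:X_j\to X_k$ as the identity if $k=j$, as $\Pi^+_{k-1}\cdots\Pi^+_j$ if $k>j$, and as $\Pi_k^-\cdots\Pi^-_{j-1}$ if $k<j$. Both $\Pi_j^\pm$ act as the identity on $Y_j$, so $\Pi_{kj}=\Pi_{k,j+1}$ on $Y_j$ for every $k$. The finite sums
$$\mu_j(f,g)=\sum_k\mu_k^0(\Pi_{kj}f,\Pi_{kj}g)$$
therefore agree on the overlaps. They dominate $\sigma_j$ because $\mu_j\geq\mu_j^0$. Now apply theorem \ref{thm:glue}.
\end{proof}

\noindent In \cite[sec. 4.3]{janssen} an evaporation space-time $M=M_-\cup M_+$ is exhausted by space-times $M^{(n)}$ that omit a neighbourhood of the singularity. Modulo $P\D(M)$, every test function can be moved into $M^{(1)}$. The \textit{evaporation algebra} is then obtained by setting a polynomial in the fields to zero if, for some $n$, it vanishes in the Fock representations of all extended one-particle structures on $M^{(n)}$. An extended one-particle structure on $M$ restricts to one on every $M^{(n)}$, so its Fock representation respects all these relations. This answers the first of Janssen's questions.
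\begin{corollary}
\label{cor:evap}
Every extended one-particle structure on an evaporation space-time defines a state on its evaporation algebra. In particular, this algebra always has quasi-free states.
\end{corollary}

\subsection{An infinite cover without states}
\label{sec:infinite}
The sum in the proof above need not converge for infinitely many patches, and this cannot be repaired.
\begin{theorem}
\label{thm:infinite}
There is a smooth potential on Minkowski space with a sequence of points removed, and a time-ordered cover of this space-time, for which no scalar field algebra has a state.
\end{theorem}
\begin{proof}
We place an amplifier at each missing point, and then construct one solution that is amplified too much at all of them.

Take unit vectors $\mathbf e_n\in\mathbb R^3$, $n\geq1$, with $d_n=\inf_{k\neq n}(1-\mathbf e_n\cdot\mathbf e_k)>0$, and set $\epsilon_n=d_n/10\leq1/5$. Let $p_n=(n,(n+1)\mathbf e_n)$ and $M=\mathbb R^4\setminus\{p_n:n\geq1\}$. With causal sets taken in Minkowski space,
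$$M_0=\{t<\tfrac32\}\setminus J^+(p_1),\qquad M_n=\{n-\tfrac12<t<n+\tfrac32\}\setminus\big(J^-(p_n)\cup J^+(p_{n+1})\big)$$
is a time-ordered cover. Write $t_n=t-n$, $r_n=|\mathbf x-(n+1)\mathbf e_n|$ and $O_n=\{|t_n|+r_n<4\epsilon_n\}$. Let $B_n$ be the ball of radius $\epsilon_n$ around $\mathbf e_n$ in the slice $t=0$. For $k\neq n$ we have $|(n+1)\mathbf e_n-\mathbf e_k|\geq n+\max(d_n,d_k)$, and hence
\begin{equation}
\label{eq:sep}
J^+(B_k)\cap O_n=\emptyset\qquad(k\neq n).
\end{equation}

Let $\theta\geq0$ be smooth, equal to $0$ below $1/4$ and to $1$ above $1/2$. Let $F_n\geq0$ be smooth on $(0,\infty)$, equal to $e^{1/s}$ for small $s$ and to $0$ for $s\geq\epsilon_n$. On $\{t_n+r_n>0\}$ define
$$u_n=1+\theta(-t_n/r_n)\,\frac{F_n(t_n+r_n)}{r_n},\qquad V_n=\frac{\Box u_n}{u_n}.$$
Note that $u_n=1$ for $t\geq n$. Since $F_n(t_n+r_n)/r_n$ is a free wave, $V_n$ vanishes unless $r_n/4\leq-t_n\leq r_n/2$ and $r_n\leq2\epsilon_n$. It therefore extends by zero to a smooth function on $M$ that vanishes outside $O_n$. We set $V=\sum_nV_n$.

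Choose $g_n\in\D(M_n)$ such that the solution $\Delta g_n$ has Cauchy data $(1,0)$ on the ball $|\mathbf x|\leq n+3$ at time $n+\frac14$. Suppose that $\omega$ is a state on a scalar field algebra. We can find $0\leq\pi_n\in\D(B_n\cap\{r_n>n\})$ with
\begin{equation}
\label{eq:large}
\|\pi_n\|_{C^n}\leq2^{-n},\qquad\int_{t=0}u_n\pi_n\,d^3x\geq n\big(1+\omega(\hat\phi(g_n)^2)\big)^{1/2}.
\end{equation}
Indeed, take a bump of radius $s$ centred at $(1-2s)\mathbf e_n$, with height a small multiple of $s^n$. The integral is then at least $c_ns^{n+3}e^{1/(3s)}$, which diverges as $s\to0$.

The sum $\pi=\sum_n\pi_n$ is a test function. By \eqref{eq:sep} and the choice of $\supp\pi_n$, the closed set $J^+(\supp\pi)$ contains no $p_n$. Hence the data $(0,\pi)$ at $t=0$ have a smooth solution $\phi$ on $M$, whose support meets every closed time slab in a compact subset of $M$. Let $\vartheta_n(t)$ rise from $0$ to $1$ within $(n,n+1)$, and put $f_n=P(\vartheta_n\phi)\in\D(M_n)$. Then $\Delta f_n=\phi$ on $M_n$. Since $f_n-f_{n+1}\in P\D(M)$, the element $\Phi=\hat\phi(f_n)$ does not depend on $n$.

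By the choice of $g_n$ we have $|\sigma_n(f_n,g_n)|=|Q_n(\phi)|$, where $Q_n(\phi)=\int_{t=n+1/4}\partial_t\phi\,d^3x$. Let $\phi_k$ be the solution with data $(0,\pi_k)$. For $t\geq0$ it is supported in $\{t_k+r_k>0\}$, and by \eqref{eq:sep} it only encounters the potential $V_k$. Its symplectic product with $u_k$ is therefore conserved, which gives
$$Q_n(\phi_k)=\int_{t=0}u_k\pi_k\,d^3x\geq0\qquad(k\leq n).$$
The remainder $\phi-\sum_{k\leq n}\phi_k$ is a free wave until time $n+\frac14$, so it contributes $\sum_{k>n}\int\pi_k\geq0$. The Cauchy--Schwarz inequality now yields
$$\int_{t=0}u_n\pi_n\,d^3x\leq\big|\omega([\Phi,\hat\phi(g_n)])\big|\leq2\,\omega(\Phi^2)^{1/2}\,\omega(\hat\phi(g_n)^2)^{1/2}.$$
With \eqref{eq:large} this gives $n\leq2\omega(\Phi^2)^{1/2}$ for all $n$, a contradiction.
\end{proof}

\subsection{Distributional states}
The projections in the proof of theorem \ref{thm:finite} come from Zorn's lemma, and nothing makes them continuous. For two patches we can say exactly when distributional states exist, provided that the patches differ only in a bounded part of space.
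\begin{definition}
Two patches $M_\pm$ \textup{agree near infinity} if they have smooth space-like Cauchy surfaces $\Sigma_\pm=C_\pm\cup\Sigma_\infty$, obtained by attaching compact pieces $C_\pm$ along the compact boundary of one common, possibly empty, hypersurface $\Sigma_\infty$.
\end{definition}
\begin{theorem}
\label{thm:distr}
Let $\{M_-,M_+\}$ be a time-ordered cover whose patches agree near infinity. The following are equivalent.
\begin{enumerate}
\item Some scalar field algebra on $M$ has a state whose two-point function is a distribution.
\item Every smooth, spatially compact solution on $M_-$ or on $M_+$ is the restriction of a distributional solution on $M$.
\item There is a continuous extended one-particle structure, and hence a distributional quasi-free state.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 3 implies 1. Given 1 and $g\in\D(M_\pm)$, the functional $f\mapsto-i\omega([\hat\phi(f),\hat\phi(g)])$ is a distributional solution on $M$ that equals $\Delta g$ on $M_\pm$. This proves 2.

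Now assume 2, and identify $X_\pm$ with Cauchy data on $\Sigma_\pm$. Choose $\chi_\pm\in\D(\Sigma_\pm)$ with values in $[0,1]$, equal to $1$ near $C_\pm$ and to each other on $\Sigma_\infty$. Split $g\in X_\pm$ as $g=g'+g''$ with $g'=\chi_\pm g$. Then $g''$ is supported in the interior of $\Sigma_\infty$, so it is an element of $Y$ with the same data on both surfaces. For $y\in Y$ the splitting is the same in $X_-$ as in $X_+$. For $y\in Y$ and $g\in X_-$ we have
$$\sigma_-(y,g)=\sigma_-(y'',g)+\sigma_+(y',g'')+\sigma_-(y',g').$$
The first two terms are bounded by $\|y\|_{L^2(\Sigma_+)}\|g\|_{L^2(\Sigma_-)}$. For the third, let $F_\pm$ be the Fr\'echet space of data supported in $\supp\chi_\pm$, and consider $\sigma_-$ on $(Y\cap F_+)\times F_-$. It is continuous in the second argument. By assumption 2 it is also continuous in the first, for the topology of $F_+$. A separately continuous bilinear form on the product of a metrizable space and a Fr\'echet space is jointly continuous \cite[thm. 2.17]{rudin}. So the third term is bounded by a multiple of $\|y'\|_{H^s(\Sigma_+)}\|g'\|_{H^s(\Sigma_-)}$ for some $s$.

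The same holds with the patches exchanged. For large $C$ and $s$, the continuous Hilbertian norms $q_\pm(g)^2=C(\|g\|_{L^2(\Sigma_\pm)}^2+\|g'\|_{H^s(\Sigma_\pm)}^2)$ thus satisfy
\begin{equation}
\label{eq:q}
|\sigma_\pm(f,g)|\leq q_\pm(f)q_\pm(g),\qquad|\sigma_\pm(y,g)|\leq q_\mp(y)q_\pm(g)
\end{equation}
for $f,g\in X_\pm$ and $y\in Y$. In analogy with the parallel sum of positive matrices, set
$$\mu_\pm(g,g)=\inf_{y\in Y}\big(q_\pm(g-y)^2+q_\mp(y)^2\big).$$
This is the squared distance to a subspace of a pre-Hilbert space, so it is a quadratic form. For $g\in Y$ the substitution $y\mapsto g-y$ shows that $\mu_-(g,g)=\mu_+(g,g)$. Let $g_i=f_i+y_i\in X_\pm$ with $y_i\in Y$, for $i=1,2$. Using \eqref{eq:q} and $\sigma_-=\sigma_+$ on $Y$, we get
$$|\sigma_\pm(g_1,g_2)|\leq\prod_{i=1}^2\big(q_\pm(f_i)+q_\mp(y_i)\big)\leq2\prod_{i=1}^2\big(q_\pm(f_i)^2+q_\mp(y_i)^2\big)^{1/2}.$$
Taking infima shows that $\mu_\pm$ dominates $\sigma_\pm$. Theorem \ref{thm:glue} gives a $K$ with $\|Kf\|\leq q_\pm(f)$ on $\D(M_\pm)$, which is continuous by a partition of unity.
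\end{proof}

\noindent Condition 2 can fail. In section \ref{sec:infinite}, keep only $p_1$ and $V_1$, and take $M_\pm=\mathbb R^4\setminus J^\mp(p_1)$. By finite speed of propagation, some spatially compact solution on $M_+$ equals $u_1$ near $p_1$. It is positive there and grows faster than any power towards the past light cone of $p_1$, so it has no distributional extension. On this space-time states exist, but none of them is distributional.

\section{Applications to black hole evaporation space-times}
\label{sec:bhe}
We now turn to Janssen's second question. Here one wants more than some distributional state: the state should be the one that was actually prepared before the evaporation, and it should be Hadamard wherever possible.

\subsection{Vaidya endpoints}
Let $m\in C^\infty(\mathbb R)$ satisfy $m=0$ on $[0,\infty)$, and $m>0$, $\dot m\leq0$ on $(-\infty,0)$. Write $r=|\mathbf x|$ and $v=t+r$. On $\Va=\mathbb R^4\setminus\{r=0,\,t\leq0\}$ consider the ingoing Vaidya metric
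\begin{equation}
\label{eq:vaidya}
-\Big(1-\frac{2m(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega^2=-dt^2+d\mathbf x^2+\frac{2m(v)}r\,dv^2.
\end{equation}
This is a smooth version of the evaporation phase in Hiscock's model \cite{hiscock}. We set $\Va_-=\{t<r\}\cap\Va$ and $\Va_+=\{t>-r\}$, and note that $\Va_+$ is flat.

Every causal curve of \eqref{eq:vaidya} is also causal for the Minkowski metric. Along a future directed one we have $dv\geq0$ and $2\,dr\leq(1-2m/r)\,dv$. By Gronwall's inequality, it cannot leave the region $r<R(v)$ if $R$ is a positive solution of
\begin{equation}
\label{eq:ray}
2\dot R=1-\frac{2m}R,
\end{equation}
the equation for outgoing radial light rays. The event horizon is the last of these rays.
\begin{lemma}
\label{lem:horizon}
For $\epsilon>0$, the solution $R_\epsilon$ of \eqref{eq:ray} with $R_\epsilon(0)=\epsilon$ exists and is positive on $\mathbb R$. On $v<0$ these solutions decrease, as $\epsilon\downarrow0$, to a solution $R$ with $0<R\leq2m$. Set $R=0$ for $v\geq0$, and $a=1-2\dot R$. Then $R\in C^1(\mathbb R)$, $a\geq1$, $aR=2m$, and $\dot a$ is locally integrable.
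\end{lemma}
\begin{proof}
Followed to the past in $v<0$, a solution increases while it is below $2m$ and decreases while it is above, and $2m$ does not decrease. So every solution can be continued indefinitely to the past and stays positive, and $R_\epsilon\leq\max(\epsilon,2m)$ for $v\leq0$. Solutions do not cross, so the limit $R\leq2m$ exists. Passing to the limit in $\frac d{dv}R_\epsilon^2=R_\epsilon-2m$ shows that $R^2$ is $C^1$ with derivative $R-2m$. A zero of $R$ in $v<0$ would be a minimum of $R^2$ with non-zero derivative. Hence $R$ is a positive solution, and $a=2m/R\geq1$ on $v<0$.

Differentiating $aR=2m$ gives
$$z:=R\dot a=\tfrac12a(a-1)+2\dot m.$$
Let $\beta(v)=\sup_{[v,0]}2|\dot m|$, and suppose that $\frac12a(a-1)>\beta$ at some $v_1<0$. Then $a$ increases on $[v_1,0)$, so $R(v_1)\geq\frac12(a(v_1)-1)|v_1|$. This gives $2m(v_1)>\beta(v_1)|v_1|$, contradicting $m(0)=0$. Thus $\frac12a(a-1)\leq\beta$. It follows that $a\to1$ as $v\uparrow0$, and that $z$ is bounded near $0$.

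Finally, $\dot z=(a-\frac12)\dot a+2\ddot m$, and $\dot a$ has the sign of $z$. So $\frac d{dv}|z|\geq\frac12|\dot a|-2|\ddot m|$ almost everywhere. Integrating shows that $\dot a$ is integrable up to $v=0$.
\end{proof}

\noindent We only need the space-time to be of Vaidya form close to the endpoint.
\begin{definition}
\label{def:endpoint}
A space-time $M$ with time-ordered cover $\{M_-,M_+\}$ has a \textup{Vaidya endpoint} if the following hold for some $m$ as above and some $\delta>0$.
\begin{enumerate}
\item The region $O=\{|t|+r<4\delta\}\cap\Va$ is embedded in $M$ as a causally convex open set, with $O\cap M_\pm=O\cap\Va_\pm$. On $O$ the potential is a constant $V\geq0$.
\item We have $M_+=N\setminus J^-(p)$ and $U=N\setminus J(p)$ for a globally hyperbolic space-time $N$ and a point $p\in N$. The coordinates on $O\cap M_+$ extend to a causally convex embedding in $N$ of the Minkowski double cone $\{|t|+r<4\delta\}$, with centre $p$. The potential extends smoothly to $N$ and is constant on this double cone.
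\end{enumerate}
We write $\Gamma\subset M_+$ for the union of the future directed null geodesics that issue from $p$.
\end{definition}
\noindent The second condition says that $M_+$ is the complement of the past of a point in a regular space-time. No symmetry or field equation is assumed outside $O$, so the collapse and the exterior are left free. The scalar curvature of \eqref{eq:vaidya} vanishes, so fields of any non-negative squared mass and any curvature coupling are allowed.

The simplest example is $\Va$ itself, with $N$ Minkowski space and $\Gamma$ the Cauchy horizon $\{t=r>0\}$. Here we only need to check that $\Va_-$ is globally hyperbolic. The past of a point of $\Va_-$ lies in its Minkowski past and outside the positive solution of \eqref{eq:ray} through that point. So causal diamonds are relatively compact in $\Va_-$, which suffices because $t$ is a time function \cite[lemma 4.29]{bee}.

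The main result of this paper is the following.
\begin{theorem}
\label{thm:main}
Let $M$ have a Vaidya endpoint. There is a scalar field algebra $\A_\Lambda(M)$, with commutators that are multiples of the identity, such that every Hadamard state $\omega$ on $\A(M_-)$, quasi-free or not, extends to a state $\tilde\omega$ on $\A_\Lambda(M)$ with these properties.
\begin{enumerate}
\item The state $\tilde\omega$ is distributional on all of $M$.
\item It is Hadamard on every causally convex open subset of $M_+$ that does not meet $\Gamma$.
\item It is quasi-free if $\omega$ is.
\end{enumerate}
\end{theorem}
\noindent We prove this by evolving solutions from after the evaporation back to before it.

\subsection{An energy estimate through the endpoint}
Fix a smooth space-like Cauchy surface $\Sigma$ of $N$ that contains the disc $\{t=0,\,r\leq2\delta\}$, using theorem \ref{thm:bs}. The patch $M_+$ contains a Cauchy surface of $N$, and $\Sigma\setminus\{p\}$ is a Cauchy surface of $U$. Hence
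$$X_+=\D(\Sigma)^2,\qquad Y=\D(\Sigma\setminus\{p\})^2.$$
For data $y=(y_0,y_1)$ supported in the disc, let
$$\En(y)=\int\big(y_1^2+|\nabla y_0|^2+Vy_0^2\big)\,d^3x.$$

On the slice $t=-\delta$, the function $r-R(r-\delta)$ has derivative at least $1$, and it changes sign at some $r_H\in(0,\delta)$. The shell $Z=\{t=-\delta,\ r_H/2\leq r\leq5\delta/2\}$ is compact and space-like. It is acausal because $O$ is causally convex. Fix a smooth space-like Cauchy surface $\Sigma_-$ of $M_-$ that contains $Z$, and write $T:Y\to X_-=\D(\Sigma_-)^2$ for the inclusion.

Data close to $p$ are blue-shifted without bound as they are evolved back along the horizon. The next proposition shows that this costs at most half a derivative.
\begin{proposition}
\label{prop:energy}
There is a constant $C$ such that, for all $y\in Y$ supported in $\{t=0,\ 0<r\leq\delta\}$, the data $Ty$ are supported in $Z$ and
$$\|Ty\|^2_{H^{1/2}\oplus H^{-1/2}}\leq C\,\En(y).$$
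\end{proposition}
\begin{proof}
Let $\phi$ be the solution on $M_-$ defined by $y$, and choose $\epsilon>0$ with $r\geq2\epsilon$ on $\supp y$. Until it reaches $t=-\delta$, a past directed causal curve from $\supp y$ stays in
$$Q=\{-\delta\leq t\leq0,\ R_\epsilon(v)\leq r\leq\delta-t\},$$
which is a compact subset of $O\cap M_-$. If the curve is inextendible, it therefore meets $\Sigma_-$ in $Z\cap Q$. It meets $\Sigma_-$ nowhere else, since $\Sigma_-$ is acausal. So $Ty$ is supported in $\{r_H<r\leq2\delta\}\subset Z$, and within $O\cap\{-\delta\leq t\leq0\}$ the solution is supported in $Q$. The constants below do not depend on $\epsilon$.

\medskip\noindent\textit{The equation.} We use the coordinates $v$ and $x=r-R(v)$, so that $x>0$ on $Q$. The metric becomes $-h\,dv^2+2\,dv\,dx+r^2d\Omega^2$ with $h=ax/r$. The future directed radial null vectors
$$L=\partial_v+\tfrac12h\,\partial_x,\qquad\Lb=-\partial_x$$
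satisfy $Lt=\frac12+\frac mr$ and $\Lb t=1$. Let $\psi(v,x)$ be the component of $r\phi$ along a real spherical harmonic of degree $\ell$, and put $\lambda=\ell(\ell+1)$. The field equation reads
\begin{equation}
\label{eq:mode}
G_x=W\psi,\qquad G=2L\psi,\qquad W=\frac\lambda{r^2}+\frac{aR}{r^3}+V.
\end{equation}
For a vector field in the $(v,x)$-plane we write $\dv J=\partial_vJ^v+\partial_xJ^x$. This is the divergence for the measure $dv\,dx=dt\,dr$.

\medskip\noindent\textit{The first current.} Set $e=h\psi_x^2+W\psi^2$ and $J_0=eL+\frac12(G^2+hW\psi^2)\Lb$. Multiplying \eqref{eq:mode} by $2\psi_v$ gives $\dv J_0=h_v\psi_x^2+W_v\psi^2$. Since $r_v=\dot R\leq0$, this equals
$$\frac{\dot a}a\Big(h\psi_x^2+\frac{aR}{r^3}\psi^2\Big)+\frac{2|\dot R|\lambda}{r^3}\psi^2+a|\dot R|\Big(\frac x{r^2}\psi_x^2-\frac{r-3R}{r^4}\psi^2\Big).$$
The last bracket is positive up to a derivative, by the Hardy-type identity
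$$\frac x{r^2}\psi_x^2-\frac{r-3R}{r^4}\psi^2=x\Big(\partial_x\frac\psi r\Big)^2+\frac R{r^4}\psi^2+\partial_x\Big(\frac x{r^3}\psi^2\Big).$$
Consequently
\begin{equation}
\label{eq:J1}
J_1=J_0+a|\dot R|\frac x{r^3}\psi^2\,\Lb\qquad\text{satisfies}\qquad\dv J_1\geq-\frac{|\dot a|}a\,e.
\end{equation}

\medskip\noindent\textit{The second current.} The energy $e$ degenerates at the horizon, and we need in addition to control $\psi^2/x$ there. For $v<0$, where $W>0$, set
$$\rho=\frac{R^2}{xr^2},\qquad J_2=\rho\psi^2L+\frac\rho{2W}G^2\,\Lb,$$
and let $\rho$ and $J_2$ vanish for $v\geq0$. The terms $\pm\rho\psi G$ in the divergence cancel by \eqref{eq:mode}, which leaves
$$\dv J_2=\Big(\rho_v+\tfrac12(h\rho)_x\Big)\psi^2-\tfrac12\Big(\frac\rho W\Big)_xG^2.$$
The last term is non-negative, because $W/\rho=R^{-2}(\lambda x+aRx/r+Vxr^2)$ increases with $x$. The coefficient of $\psi^2$ is
$$-(a-1)\frac R{r^3}-\frac{3aR^2}{2r^4}\geq-\frac52\,\frac{aR}{r^3}.$$
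Hence
\begin{equation}
\label{eq:J2}
\dv J_2\geq-\tfrac52\,e.
\end{equation}

\medskip\noindent\textit{The fluxes.} Let $A(v)=\exp\int_{-\delta}^v(3+|\dot a|/a)$. By lemma \ref{lem:horizon} we have $1\leq A\leq C$ on $[-\delta,\delta]$. Since $J_1^v=e$, the bounds \eqref{eq:J1} and \eqref{eq:J2} show that $J=AJ_1+J_2$ has non-negative divergence. This current is continuous across $v=0$ on $Q$, because $a\to1$, $R\to0$ and $\rho/W\leq Rr/(ax)$. The divergence theorem, applied on both sides of $v=0$, gives
$$\int_{t=-\delta}Jt\,dr\leq\int_{t=0}Jt\,dr.$$
All coefficients of $L$ and $\Lb$ in $J$ are non-negative, so $Jt\geq\frac12(e+G^2+\rho\psi^2)$. At $t=0$ the metric is flat, and there $Jt=A(\psi_t^2+\psi_r^2+W\psi^2)$ in the coordinates $(t,r)$. We now sum over all harmonics. From here on $\psi$ denotes $r\phi$ itself, and $G=2L\psi$. We obtain
\begin{equation}
\label{eq:flux}
\int_{t=-\delta}\Big(h\psi_x^2+G^2+\frac{|\nabla_{S^2}\psi|^2}{r^2}+\rho\psi^2\Big)dr\,d\Omega\leq C\,\En(y).
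\end{equation}

\medskip\noindent\textit{The Sobolev norms.} On $Z$ put $s=r-r_H$. For $s>0$ both $x$ and $h$ are comparable to $s$, and $\rho\geq c/s$ for small $s$. The radial derivative along $Z$ is $\partial_s=L-(Lt)\Lb$. Away from $s=0$ the $L^2$ norm of $\psi$ is controlled by that of $\partial_s\psi$, since $\psi$ vanishes for $r\geq2\delta$. So \eqref{eq:flux} implies
\begin{equation}
\label{eq:weighted}
\int_{s>0}\Big(s(\partial_s\psi)^2+|\nabla_{S^2}\psi|^2+\frac{\psi^2}s+G^2\Big)ds\,d\Omega\leq C\,\En(y).
\end{equation}
Take $\eta\in C^\infty([0,\pi])$ with $\eta(0)=1$ and $\eta(\pi)=0$. Regard $(s,\alpha)$ as polar coordinates on a half plane, and consider $\Psi=\eta(\alpha)\psi(s,\cdot)$ on the product of this half plane with $S^2$. Its squared $H^1$ norm is bounded by a multiple of the left side of \eqref{eq:weighted}. Its boundary value is $\psi$, which vanishes for $s\leq0$. The trace theorem gives $\|\psi\|_{H^{1/2}}^2\leq C\En(y)$, and the same bound follows for $\phi$.

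Finally, the unit normal of $Z$ is a smooth combination of $\partial_s$ and $L$. So the normal derivative of $\phi$ is a smooth combination of $\partial_s\psi$, $G$ and $\psi$, each of which has squared $H^{-1/2}$ norm at most $C\En(y)$.
\end{proof}

\subsection{Continuing Hadamard states}
Let $\overline X_-$ be the space of compactly supported $H^{1/2}\oplus H^{-1/2}$ data on $\Sigma_-$, with the symplectic form $\sigma$ described in the appendix. Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\epsilon\leq\delta$ we view $\chi_\epsilon=\chi(r/\epsilon)$ as a function on $\Sigma$ supported in the disc.

The next step uses that a point is negligible for the energy norm in three dimensions. The corresponding fact for the one-particle norm is used for punctured space-times in \cite[sec. 4.1]{janssen}.
\begin{lemma}
\label{lem:Lambda}
For every $g\in X_+$ the limit
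\begin{equation}
\label{eq:Lambda}
\Lambda g=\lim_{\epsilon\downarrow0}T\big((1-\chi_\epsilon)g\big)
\end{equation}
exists in $\overline X_-$. The map $\Lambda:X_+\to\overline X_-$ is linear, continuous and symplectic, and it equals $T$ on $Y$.
\end{lemma}
\begin{proof}
We have $\En(\chi_\epsilon g)=O(\epsilon)$, since $|\nabla\chi_\epsilon|^2=O(\epsilon^{-2})$ on a set of volume $O(\epsilon^3)$. Write
$$T\big((1-\chi_\epsilon)g\big)=T\big((1-\chi_\delta)g\big)+T\big((\chi_\delta-\chi_\epsilon)g\big).$$
The first term is independent of $\epsilon$ and continuous in $g$. By proposition \ref{prop:energy}, the second is supported in $Z$ and is Cauchy in $H^{1/2}\oplus H^{-1/2}$. Its limit has squared norm at most $C\En(\chi_\delta g)$. This proves existence and continuity. If $g\in Y$, then $\chi_\epsilon g=0$ for small $\epsilon$. Since $T$ is symplectic,
$$\sigma(\Lambda f,\Lambda g)=\lim_{\epsilon\downarrow0}\sigma_+\big((1-\chi_\epsilon)f,(1-\chi_\epsilon)g\big)=\sigma_+(f,g).\qedhere$$
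\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
On $X_-$ let $\Lambda$ be the inclusion into $\overline X_-$. This agrees with \eqref{eq:Lambda} on $Y$. By a partition of unity we obtain a well-defined continuous linear map $\Lambda:\D(M)\to\overline X_-$. Its range contains $X_-$, so $\sigma$ is non-degenerate on it.

Let $\A_\Lambda(M)$ be the CCR algebra of this range, with $\hat\phi(f)$ the generator belonging to $\Lambda f$. Its commutators are
$$[\hat\phi(f),\hat\phi(g)]=i\sigma(\Lambda f,\Lambda g).$$
As $\Lambda$ is symplectic on $X_-$ and on $X_+$, it induces embeddings of $\A(M_\pm)$. So $\A_\Lambda(M)$ is a scalar field algebra.

Let $\omega$ be a Hadamard state on $\A(M_-)$. By proposition \ref{prop:sobolev}, its $n$-point functions extend by continuity to multilinear forms $w_n$ on $\overline X_-$. The commutation relations and positivity involve finitely many vectors at a time, and they are preserved in the limit. Hence
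$$\tilde\omega\big(\hat\phi(f_1)\cdots\hat\phi(f_n)\big)=w_n(\Lambda f_1,\dots,\Lambda f_n)$$
defines a state on $\A_\Lambda(M)$ that extends $\omega$. It is distributional by the continuity of $\Lambda$ and the kernel theorem, and it is quasi-free if $\omega$ is.

For the Hadamard property, note that $\tilde\omega=\omega$ on $U$. A null geodesic through a point of $M_+\setminus\Gamma$ meets $\Sigma$ at a point other than $p$, and so enters $U$. The segment between these two points lies in $M_+$ by causal convexity. Proposition \ref{prop:propagation} now gives the claim.
\end{proof}

\noindent If $\omega$ is quasi-free with one-particle structure $K_-$, then $K=K_-\circ\Lambda$, with $K_-$ extended by continuity, is a continuous extended one-particle structure. Its Fock representation of $\A_\Lambda(M)$ is faithful, since this algebra is simple. By the argument for corollary \ref{cor:evap}, $\A_\Lambda(M)$ is therefore a quotient of Janssen's evaporation algebra whenever the latter is defined for this cover. All the states $\tilde\omega$ are then states on that algebra too.

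\subsection{Dynamics and information loss}
By \eqref{eq:Lambda}, all correlations after the evaporation are limits of correlations before it. No extra state has to be chosen at the endpoint. The evolution cannot be reversed, however.
\begin{corollary}
Let $B=\{r<R(v)\}\cap O$, an open part of the black hole interior. The fields localized in $B$ commute with $\A_\Lambda(M;M_+)$. For every Hadamard state $\omega$ on $\A(M_-)$ there is a different Hadamard state $\omega'$ such that $\tilde\omega$ and $\tilde\omega'$ agree on $\A_\Lambda(M;M_+)$.
\end{corollary}
\begin{proof}
Along a future directed causal curve from $B$, the inequality $r<R(v)$ is preserved and $|t|+r=r-t$ does not increase. The curve could therefore only leave $B$ by approaching $r=0$, where the Kretschmann scalar $48m^2/r^6\geq12/r^4$ diverges. So $J^+(B)=B$, which is disjoint from $M_+$. Also $J^+(U)\subset M_+$. Thus $B$ and $U$ are causally disjoint, and $\sigma(Ty,\Lambda b)=0$ for $y\in Y$ and $b\in\D(B)$. By \eqref{eq:Lambda}, $\sigma(\Lambda g,\Lambda b)=0$ for all $g\in X_+$, which is the first claim.

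Now choose $b$ with $\Delta b\neq0$. The automorphism $\hat\phi(f)\mapsto\hat\phi(f)+\sigma(\Lambda f,\Lambda b)$ fixes $\A_\Lambda(M;M_+)$ pointwise. On $M_-$ it shifts the field by the smooth solution $\Delta b$, and so turns $\omega$ into a different Hadamard state $\omega'$. By continuity it turns $\tilde\omega$ into $\tilde\omega'$.
\end{proof}

\section{Concluding remarks}
We have seen that the bare existence of states is never an issue for finitely many patches. For two patches that agree near infinity, the existence of distributional states is a question about the classical field equation. For black holes with a Vaidya endpoint there is one algebra on which every Hadamard state continues through the evaporation. This gives a four-dimensional model of information loss in the sense of \cite{unruhwald}, with well-defined $n$-point functions everywhere.

These results have limits. We do not show that $\tilde\omega$ is Hadamard on $\Gamma$, and in view of \cite{hiscock,juarez} one should not expect it to be. The metric is prescribed, and we do not solve the semi-classical Einstein equations. Its smoothness forces $m$ to vanish to infinite order at $v=0$, so the law $m\sim|v|^{1/3}$, extrapolated all the way to the endpoint, is not covered. Finally, the counterexamples of section \ref{sec:states} use potentials that are not built from the metric, and theorem \ref{thm:infinite} refers to one particular cover.

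\begin{appendices}
\section{Recalling some results on globally hyperbolic space-times}
\label{sec:app}
Let $N$ be globally hyperbolic, with causal propagator $\Delta$. The space $S(N)=\D(N)/P\D(N)$ carries the symplectic form $\sigma(f,g)=\int f\,\Delta g$. The map $\Delta$ identifies it with the smooth, spatially compact solutions. It is thereby identified, also topologically, with the data $\D(\Sigma)^2$ on any smooth space-like Cauchy surface $\Sigma$, and there $\sigma$ is the usual antisymmetric $L^2$ pairing. For a causally convex open set $N'\subset N$, the natural map $S(N')\to S(N)$ is a continuous symplectic injection. It is onto if $N'$ contains a Cauchy surface of $N$. These facts can be found in \cite{bgp}.
\begin{theorem}[{\cite[thm. 1.1]{bs}}]
\label{thm:bs}
Every compact, space-like, acausal submanifold with boundary of $N$ is contained in a smooth space-like Cauchy surface.
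\end{theorem}
\noindent The algebra $\A(N)$ is the CCR algebra of $S(N)$, generated by hermitian linear fields with $[\hat\phi(f),\hat\phi(g)]=i\sigma(f,g)$. The CCR algebra of a non-degenerate symplectic space is simple \cite{km}. A positive symmetric bilinear form $\mu$ \textit{dominates} $\sigma$ if
\begin{equation}
\label{eq:dom}
|\sigma(f,g)|^2\leq4\mu(f,f)\mu(g,g).
\end{equation}
Such forms correspond to quasi-free states, and to one-particle structures with $\langle Kf,Kg\rangle=\mu(f,g)+\frac i2\sigma(f,g)$ \cite[app. A]{kaywald}. By a \textit{Hadamard state} we mean a distributional state whose two-point function has the Hadamard form. Quasi-free Hadamard states exist on every $N$ \cite{fnw}.

Let $\overline X$ be the space of compactly supported data in $H^{1/2}\oplus H^{-1/2}$ on $\Sigma$. Convergence in $\overline X$ means convergence in norm with supports in a fixed compact set. Smooth data are dense, and $\sigma$ extends continuously.
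\begin{proposition}
\label{prop:sobolev}
The $n$-point functions of a Hadamard state extend to continuous multilinear forms on $\overline X$.
\end{proposition}
\begin{proof}
On data supported in a fixed relatively compact set, the form $\mu$ of a quasi-free Hadamard state induces the topology of $H^{1/2}\oplus H^{-1/2}$, by Verch \cite[sec. 3.4, prop. 3.5]{verch}. The two-point function of any Hadamard state is also that of a quasi-free one, which settles $n=2$. The truncated $n$-point functions with $n\neq2$ are smooth, by Sanders \cite[thm. 4.2]{sanders}. They solve the field equation in each variable, so they act on Cauchy data through smooth kernels. The claim follows by expanding the $n$-point functions in truncated ones.
\end{proof}

\noindent We also use the following standard form of the propagation of the Hadamard property.
\begin{proposition}
\label{prop:propagation}
Let $\omega$ be a distributional state on $\A(N)$, and let $N_1,N_2\subset N$ be open and causally convex. If $\omega$ is Hadamard on $N_1$, and every inextendible null geodesic that meets $N_2$ also meets $N_1$, then $\omega$ is Hadamard on $N_2$.
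\end{proposition}
\begin{proof}
In the GNS representation, $Kf=\pi(\hat\phi(f))\Omega$ is a distribution with values in a Hilbert space. By \cite[prop. 6.1]{svw}, the Hadamard condition is equivalent to $WF(K)\subset\mathcal N$. Here $\mathcal N$ is one fixed half of the bundle of non-zero null covectors. For each vector $\xi$, the scalar solution $\langle\xi,K\cdot\rangle$ has wave front set in $\mathcal N$ over $N_1$. By elliptic regularity and propagation of singularities \cite[thm. 6.1.1]{dh}, the same holds over $N_2$. The localized Fourier transforms of $K$ thus decay rapidly in the weak sense on closed cones disjoint from $\mathcal N$. By the uniform boundedness principle they do so in norm, and hence $WF(K)\subset\mathcal N$ over $N_2$.
\end{proof}
\end{appendices}

\end{document}
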